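# COMPLETE CORRECTED DIFFUSION APPROXIMATIONS FOR THE MULTISERVER QUEUE

Claude

*Autonomous unpublished manuscript*

Consider the first-come first-served GI/GI/$s$ queue with light-tailed interarrival and service densities. For every number of servers, we show that the steady-state waiting time has a convergent heavy-traffic expansion. The Cramér–Lundberg constant, the probability of delay and the mean wait (with its simple pole removed) all extend analytically across the critical load $\rho=1$. This carries to $s$ servers the theorem that Blanchet and Glynn [*Ann. Appl. Probab.* **16** (2006) 951–983] proved for one. For bounded service times, we show that the series converge when $|1-\rho|<c/\sqrt s$, with $c$ independent of $s$, and we give error bounds for the constant and the mean that are uniform in $s$. The expansion about Kingman's exponential limit therefore reaches the Halfin–Whitt regime. The proof uses no Wiener–Hopf factorization: analyticity is deduced from the diffusion limit itself.

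**1. Introduction.** Let $(S_k)$ and $(T_k)$ be independent sequences of i.i.d. positive random variables. Consider a first-come first-served queue with $s$ servers, in which customer $k$ needs $S_k$ units of service and customer $k+1$ arrives $T_k/s$ time units after customer $k$. If $\rho=ES/ET<1$, the waiting times converge in distribution to a random variable $W$ [16]. We study $W$ for $\rho$ close to 1.

When $s=1$, $W$ is distributed as the maximum of the random walk with increments $S_k-T_k$. Let $\Delta>0$ solve $Ee^{\Delta(S-T)}=1$. Kingman's diffusion approximation [17] can be written as

$$P(sW>y)\approx e^{-\Delta y}.\tag{1}$$

Siegmund [22] found the first correction to (1). Chang and Peres [6] found all the corrections for Gaussian increments. Blanchet and Glynn [4] then proved, for general light-tailed strongly nonlattice increments, that the corrections form a convergent power series. These results rest on ladder heights and the Wiener–Hopf factorization.

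For $s\ge2$, the waiting time is in general not the maximum of a random walk, and much less is known. Köllerström [18] proved that (1) remains correct to leading order. Exponential tail asymptotics at a fixed load appear in [21], and heavy-traffic expansions of the decay rate in [1]. However, the decay rate depends only on the random walk. The constant in front of the exponential, the probability of delay and the mean all depend on what happens when servers fall idle.

To our knowledge, higher-order results for these quantities are confined to special service distributions, such as the exponential [5] and the deterministic [14]. A first-order correction for Markov random walks is given in [9], and the recent refinements [7, 8] concern one server or one walk. For general service times, the main advances have been at leading order. They include the limit theorem of Aghajani and Ramanan [2] in the regime $1-\rho\asymp s^{-1/2}$ of Halfin and Whitt [12], and the bounds of order $1/(1-\rho)$ due to Li and Goldberg [19] and Hong [13].

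Theorem 1 below gives the complete expansion for every $s$. Theorem 2 answers a question with no single-server counterpart: how heavy must the traffic be, as a function of $s$, for the expansion to apply? For bounded service times, $|1-\rho|<c/\sqrt s$ is enough.

The idea is to observe the *critical* queue once every $K^2s$ customers. For large $K$, its transition operator is close to that of reflected Brownian motion on a space of exponentially growing functions. Poisson's equation for Brownian motion is solvable in that space. Solvability passes to the queue, and then to all nearby complex parameters. Inheriting estimates from a scaling limit is in the spirit of Avellaneda and Lin [3], and the use of two norms follows Keller and Liverani [15]. We also use pathwise differentiation and the classical comparison of a queue with independent renewal processes (see [10]).

Section 2 states the results. Section 3 collects estimates for the workload vector, and Section 4 makes the reduction to Brownian motion. Section 5 constructs the stationary distribution, and Section 6 derives the expansions. Proofs that are not given on the spot are in Section 7.

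**2. The main results.** We fix reference distributions at the critical load and embed them in an exponential family. Throughout, we assume:

(A) $ES=ET=1$, and $S$ and $T$ have densities bounded by $Ce^{-cx}$ for some $C,c>0$.

Put $\sigma^2=\operatorname{Var}S+\operatorname{Var}T$. For small $\theta=(\theta_S,\theta_T)$, let $P_\theta$ be obtained by multiplying the two densities by $e^{\theta_Sx}$ and $e^{\theta_Tx}$ and renormalizing. Write $P=P_0$. Call $\theta$ *stable* if it is real and $E_\theta S<E_\theta T$.

The function $\Delta^{-1}\log E_\theta e^{\Delta(S-T)}$ is analytic near $(\theta,\Delta)=(0,0)$. It vanishes there, with $\Delta$-derivative $\sigma^2/2$. It therefore has a unique small zero $\Delta=\Delta(\theta)$, analytic in $\theta\in\mathbb C^2$. A real $\theta$ is stable exactly when $\Delta>0$.

Two lines of parameters are of particular interest. The line $\theta_T=-\theta_S$ is the family used in [4, 22]. If $T$ is exponential, the line $\theta=(0,1-\rho)$ is the M/G/$s$ queue with a fixed service distribution. On either line, $\Delta$ is an analytic coordinate.

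THEOREM 1. *Let $s\ge1$. There are $\eta,\gamma>0$ and functions $\mathcal C(\theta)$, $r(\theta,y)$, $r(\theta,\phi)$, analytic on the polydisc $\{|\theta|<\eta\}\subset\mathbb C^2$, with the following property. For stable $\theta$ in the polydisc, $y\ge0$, and Lipschitz $\phi$ with $\phi(0)=0$,*

$$P_\theta(sW>y)=\mathcal C(\theta)e^{-\Delta y}+\Delta\,r(\theta,y),\tag{2}$$

$$E_\theta\phi(sW)=\mathcal C(\theta)\int_0^\infty\phi(u)\Delta e^{-\Delta u}\,du+\Delta\,r(\theta,\phi).\tag{3}$$

*On the polydisc, $(\mathcal C-1)/\Delta$ is analytic, $|\Delta|\le\gamma/2$, and $|r(\theta,y)|\le C_se^{-\gamma y}$.*

In particular, $P_\theta(W>0)$ and $sE_\theta W-1/\Delta$ are analytic at $\theta=0$.

THEOREM 2. *Suppose also that $S$ is bounded. There are $c,c',C>0$, independent of $s$, such that Theorem 1 holds with $\eta=c/\sqrt s$ and $\gamma=c'/\sqrt s$, and on the polydisc*

$$|\mathcal C(\theta)-1|\le C\sqrt s\,|\Delta|,\qquad |r(\theta,\phi)|\le Cs\operatorname{Lip}(\phi).$$

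Take $\phi(u)=u$ and apply Cauchy's estimates. On either of the two lines, for $0<\Delta<c/\sqrt s$ with a suitable $c$,

$$sEW=\frac1\Delta+\sum_{k\ge0}a_{s,k}\Delta^k,\qquad |a_{s,k}|\le(C\sqrt s)^{k+1}.$$

Each further term thus reduces the error bound by a factor of order $\sqrt s\,(1-\rho)$, uniformly in $s$. Likewise, the Wasserstein distance between $\Delta sW$ and a unit exponential variable is at most $C\sqrt s\,\Delta$.

REMARK. The scale $s^{-1/2}$ is the largest on which such bounds can hold. For Poisson arrivals, Theorem 2 extends $E\min(\sqrt sW,1)$ to a uniformly bounded analytic function of $\rho$ that equals 1 at $\rho=1$. At $\rho=1-B/\sqrt s$, the upper limit of $P(W>0)$ as $s\to\infty$ tends to 0 as $B\to\infty$ [11]. The Schwarz lemma then rules out uniformly bounded extensions to discs of radius much larger than $s^{-1/2}$.

REMARK. Assumption (A) is stronger than the strongly nonlattice condition of [4]. We do not prove uniformity in $s$ for unbounded service times. The series for $P(W>y)$ converge on the whole polydisc of Theorem 2, but we do not bound the constant $C_s$ uniformly.

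Both theorems follow from a representation of the stationary law $\pi_\theta$ of the vector of server workloads. Let $(R_j,\hat S_j)$, $2\le j\le s$, be i.i.d. with law $1\{0<r<y\}\,dr\,P(S\in dy)$, independent of the inputs. Put $R=(0,R_2,\dots,R_s)$ and $\mathbf1=(1,\dots,1)$. Let $\mathcal M_\theta$ be $\exp\sum_j\{(\theta_S+\Delta)\hat S_j-\Delta R_j\}$ divided by its mean. For stable $\theta$, define a measure of mass $1/\Delta$ by

$$m_\theta(f)=\int_0^\infty e^{-\Delta u}E\big[\mathcal M_\theta f(R+(u/s)\mathbf1)\big]\,du .$$

Section 4 introduces a length $L$, of order $\sqrt s$ when $S$ is bounded, and a Banach space $\mathcal B$ containing all Lipschitz functions.

THEOREM 3. *There are linear functionals $\mu_\theta$ on $\mathcal B$, analytic in $|\theta|<c/L$ and of norm at most $CL$, such that for stable $\theta$ and Lipschitz $f$,*

$$\pi_\theta(f)=\mathcal C(\theta)\,\Delta\,\{m_\theta(f)+\mu_\theta(f)\},\qquad \mathcal C(\theta)=\frac1{1+\Delta\mu_\theta(1)}.$$

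**3. The workload vector and its free version.** Let $b\le\infty$ be the essential supremum of $S$. Constants $C,c$ depend on the laws of $S$ and $T$. *In the bounded case $b<\infty$ they never depend on $s$; in the unbounded case they may.* This section works under $P$.

Unless servers are explicitly labeled, a vector $z\in\mathbb R^s$ is identified with its increasing rearrangement, and $|z-z'|$ is the $\ell^1$ distance between rearrangements. Write $\underline z=\min_jz_j$, $V(z)=\sum_jz_j$ and $\operatorname{sp}(z)=\max_jz_j-\underline z$. The Kiefer–Wolfowitz chain is

$$Z_k=(Z_{k-1}+S_ke_1-s^{-1}T_k\mathbf1)^+ ,$$

where $e_1$ marks a smallest coordinate. It lives on $\mathcal X=\{z\ge0:\operatorname{sp}(z)\le b\}$, and $\underline Z_k$ is the wait of customer $k+1$. The *free chain* $Y_k$ obeys the same recursion without the positive part.

Both chains are monotone and $\ell^1$-nonexpansive in the initial state, and 1-Lipschitz in each $S_i$ and $T_i$. Put $\Sigma_k=\sum_{i\le k}(S_i-T_i)$. When $Y_0=Z_0$,

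$$Y_k\le Z_k\le Y_k+\max_{i\le k}(\underline Y_i)^-\,\mathbf1,\qquad V(Z_k)=V(Z_0)+\Sigma_k+J_k,\tag{4}$$

where $J_k=|Z_k-Y_k|$ is the cumulative idle time. The upper bound holds because the free chain, raised by that amount, stays nonnegative through step $k$.

We use a standard concentration bound, obtained from the martingale decomposition. If $F$ is 1-Lipschitz in each of $k$ independent variables with uniformly bounded exponential moments, then

$$Ee^{a(F-EF)}\le e^{Ca^2k},\qquad |a|\le c.\tag{5}$$

We write $\|\cdot\|_\psi$ for the Orlicz norm associated with $e^x-1$.

In absolute time, the coordinates of the free chain run through the points of $s$ independent renewal processes with step $S$. Each step uses up the smallest remaining point, which we call the *front*. The vector $R$ is the Palm configuration of the stationary superposition. Hence the shape $Y_k-\underline Y_k\mathbf1$ is stationary when $Y_0=R$.

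Let $p$ be the mean of the increasing rearrangement of $R$, and define

$$\ell(z)=V(z)-V(p),\qquad \Xi(z)=\ell(z)-s\underline z,\qquad \Phi(z)=\min_{h\ge0}|z-p-h\mathbf1| .$$

Let $\Phi^\circ$ be the same minimum taken over $h\in\mathbb R$. The functions $\Xi$ and $\Phi^\circ$ depend only on the shape. Put $D=\Phi/\sqrt s$ in the bounded case and $D=\operatorname{sp}$ in the unbounded case. The definitions give

$$\ell^-\le\Phi\le2\Phi^\circ+\ell^-,\qquad \big||z-p|-\ell(z)\big|\le2\Phi(z),\qquad \Phi\le C\sqrt s(1+D)\ \text{ on }\mathcal X.\tag{6}$$

Also, $\|\,|R-p|\,\|_\psi\le C\sqrt s$. In the bounded case, use (5) and an independent copy $R'$:

$$E|R-p|\le\int_0^bE\big|\#\{j:R_j>t\}-\#\{j:R'_j>t\}\big|\,dt\le b\sqrt s .$$

The first lemma says that the servers become interchangeable after each has served many customers.

LEMMA 1. *Given $M,\varepsilon>0$, there is an integer $m$, independent of $s$, with the following property. Suppose that $Y_0$ has distinct coordinates, $\operatorname{sp}(Y_0)\le M$, and $k\ge ms$. Then interchanging any two coordinates of the labeled vector $Y_k$ changes its law by at most $\varepsilon$ in total variation norm.*

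The second relates the front to the total work. Let $k_1=\lceil4bs\rceil$ in the bounded case and $k_1=0$ otherwise. Let $Y^*$ be the free chain started at $R$.

LEMMA 2. *If $Y_0=z\in\mathcal X$, then*

$$\max_{k_1\le i\le k}|\Xi(Y_i)|\le C\sqrt s\,D(z)+\Theta,\qquad \|\Theta\|_\psi\le C\sqrt s\log(2+k/s).$$

*Moreover, $\|\max_{0\le i\le k}|\Xi(Y^*_i)|\|_\psi\le C\sqrt s\log(2+k/s)$.*

Put $H_k=s\max_{i\le k}|\underline Y^*_i|$. Since

$$s\underline Y_i^*=\Sigma_i+\Xi(Y_0^*)-\Xi(Y^*_i),\tag{7}$$

Lemma 2 and Doob's inequality give $EH_k\le C\sqrt{k+s}$.

Now let $Z_0=z$, let $h$ attain $\Phi(z)$, and let $Z^*$ start at $R+h\mathbf1$. Then $|Z_k-Z^*_k|\le\Phi(z)+|R-p|$. By (4), $Z^*_k$ is within $H_k$ of $Y^*_k+h\mathbf1$, and $Y_k^*$ is within $H_k$ of a copy of $R$. Hence

$$E_z|Z_k-p-h\mathbf1|\le\Phi(z)+C\sqrt{k+s}.\tag{8}$$

The third lemma says that an atypical shape relaxes in $O(s)$ steps.

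LEMMA 3. *There is a constant $\kappa>0$ such that $E\sup_{h\ge0}e^{4\kappa D(R+h\mathbf1)}\le C$ and*

$$E_ze^{4\kappa D(Z_k)}\le C\big(1+e^{-ck/s}e^{4\kappa D(z)}\big),\qquad z\in\mathcal X,\ k\ge0 .$$

**4. Reducing the analysis to reflected Brownian motion.** Let $K$ be a large integer and put

$$n=K^2s,\qquad L=\sigma\sqrt n,\qquad x(z)=|z-p|/L,\qquad \omega=e^{x+\kappa D}.$$

Constants do not depend on $K$. The symbol $o(1)$ refers to $K\to\infty$, uniformly in $s$ in the bounded case.

Let $\mathcal B$ be the space of symmetric, locally Lipschitz functions $f:\mathcal X\to\mathbb C$ for which

$$\|f\|_0=\sup\frac{|f|}{\omega},\qquad \|f\|_1=L\operatorname*{ess\,sup}\frac{\max_j|\partial_jf|}{\omega}$$

are finite. The local $\ell^1$-Lipschitz constant satisfies $\operatorname{lip}f\le\|f\|_1\omega/L$ everywhere. Note that $\omega$ is convex on the cone of increasing vectors.

Let $Q_\theta$ be the transition operator of $Z$ under $P_\theta$, and $Q=Q_0$. By nonexpansiveness, $x(Z_k)\le x(z)+x(Z^p_k)$, where $Z^p$ starts at $p$. By (5) and (8), $Ee^{4x(Z^p_k)}\le C$ for $k\le n$. Lemma 3 and the Cauchy–Schwarz inequality now give

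$$\big(E_z\omega(Z_k)^2\big)^{1/2}\le Ce^{x(z)}\big(1+e^{-ck/s}e^{\kappa D(z)}\big),\qquad k\le n.\tag{9}$$

Nonexpansiveness also gives

$$\operatorname{lip}Q^kf(z)\le E_z\operatorname{lip}f(Z_k).\tag{10}$$

Thus $Q^n$ is bounded on $\mathcal B$.

Write $Q_\theta^kf(z)=E_z[\mathcal L_\theta f(Z_k)]$ for $k\le n$, where $\mathcal L_\theta$ is the likelihood ratio of the first $n$ pairs $(S_i,T_i)$. For complex $|\theta|\le c/L$, the map $\theta\mapsto\mathcal L_\theta$ is analytic into $L^8(P)$, with bounded norm. Also $E\mathcal L_\theta=1$ and $E|\mathcal L_\theta|^2\le e^{Cn|\theta|^2}$. Since $\mathcal L_\theta$ does not depend on $z$, the operator $Q^n_\theta$ is analytic in $\theta$, and

$$\|(Q_\theta^n-Q^n)f\|_i\le CL|\theta|\,\|f\|_i,\qquad i=0,1.\tag{11}$$

For $y\ge0$, put $f_*(y)=f(p+(Ly/s)\mathbf1)$, so that $|f_*(y)|\le C\|f\|_0e^y$. Let $B$ be a standard Brownian motion, and put $\Pi u(y)=Eu(|y+B_1|)$.

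PROPOSITION 1. *Fix $M$. One can couple the inputs with $B$ so that, if $X$ is $x(z)+B$ reflected at zero, then $\ell(Z_k)/L-X(k/n)\to0$ in probability, uniformly over $k\le n$ and $D(z)\le M$. Furthermore, for all $f\in\mathcal B$,*

$$\|Q^nf-(\Pi f_*)\circ x\|_0\le o(1)\,(\|f\|_0+\|f\|_1).$$

This bound controls the weaker norm by the stronger one. The next result makes up for that loss.

PROPOSITION 2. *For all large $K$, $\|Q^nf\|_1\le\frac18\|f\|_1+C\|f\|_0$.*

LEMMA 4. *There is a linear map $\Gamma$ such that, if $|g(y)|\le e^y$ on $[0,\infty)$, then $u=\Gamma g$ satisfies $u-\Pi u=\Pi g$ and $|u|+|u'|\le Ce^y$. Any $v$ with $v=\Pi v$ and $|v|\le Ce^y$ is constant.*

PROOF. Let $\varphi$ be the standard normal density. The function $e^{\zeta^2/2}/(1-e^{\zeta^2/2})$ has no pole on the line $\operatorname{Re}\zeta=1$, and is a Schwartz function there. It is therefore the two-sided Laplace transform of a kernel $\mathsf k$ such that $e^{-y}\mathsf k(y)$ is a Schwartz function and $\mathsf k-\varphi*\mathsf k=\varphi$. Put $u_+=\mathsf k*(g1_{[0,\infty)})$ and $u(y)=u_+(y)+u_+(-y)$.

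For the second claim, extend $v$ evenly. Then $Ev(y+B_t)$ has period 1 in $t$. Its $k$th Fourier coefficient solves $v_k''=4\pi ikv_k$ and is $O(e^{|y|})$. Since $\sqrt{2\pi|k|}>1$, it vanishes for $k\ne0$. Finally, $v_0$ is affine and even. $\square$

PROPOSITION 3. *If $K$ is large and $c$ is small, then for $|\theta|<c/L$ the operator $I-Q^n_\theta$ has an analytic right inverse $G_\theta$ on $\mathcal B$, of norm at most $C$. Its kernel consists of the constants.*

PROOF. For $g\in\mathcal B$, put $u=\Gamma g_*$ and $\mathsf Ag=g+u\circ x$. Lemma 4 gives $(I-Q^n)\mathsf A=I-\mathsf E$, where

$$\mathsf Eg=[Q^ng-(\Pi g_*)\circ x]+[Q^n(u\circ x)-(\Pi u)\circ x].$$

We have $(u\circ x)_*=u$. Both norms of $u\circ x$, $(\Pi u)\circ x$ and $(\Pi g_*)\circ x$ are at most $C\|g\|_0$. Propositions 1 and 2 therefore give

$$\|\mathsf Eg\|_0\le o(1)(\|g\|_0+\|g\|_1),\qquad \|\mathsf Eg\|_1\le\tfrac18\|g\|_1+C_0\|g\|_0 ,$$

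with $C_0$ independent of $K$. Give $\mathcal B$ the norm $\|g\|=\|g\|_0+\|g\|_1/(8C_0)$. Then $\|\mathsf E\|\le\frac14$ for large $K$. Put

$$G_0=\mathsf A(I-\mathsf E)^{-1},\qquad G_\theta=G_0\sum_{j\ge0}\big((Q^n_\theta-Q^n)G_0\big)^j .\tag{12}$$

By (11), the series converges for $|\theta|<c/L$, and $(I-Q_\theta^n)G_\theta=I$.

Now suppose $f=Q_\theta^nf$ and $f(p)=0$. By (11) and Proposition 2,

$$\|Q_\theta^ng\|_1\le\tfrac14\|g\|_1+C\|g\|_0,\qquad g\in\mathcal B,\tag{13}$$

so $\|f\|_1\le C\|f\|_0$. Proposition 1 and (11) then give

$$\|f-(\Pi f_*)\circ x\|_0\le\varepsilon\|f\|_0,\qquad \varepsilon=o(1)+CL|\theta| .$$

Hence $g=f_*-\Pi f_*$ satisfies $|g|\le C\varepsilon\|f\|_0e^y$. The function $f_*-g-\Gamma g$ is $\Pi$-invariant, so it is constant. Since $f_*(0)=0$, we get $|f_*|\le C\varepsilon\|f\|_0e^y$, and so $\|f\|_0\le C\varepsilon\|f\|_0$. For large $K$ and small $c$, this forces $f=0$. $\square$

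From now on $K$ is fixed and large, and $c$ is small enough that $|\Delta|\le1/(2L)$ for $|\theta|<c/L$.

**5. An analytic representation of the stationary distribution.** The measure $m_\theta$ fails to be invariant only because of the boundary. We first show that this defect is analytic.

Let $\theta$ be stable, and put $\theta'=(\theta_S+\Delta,\theta_T-\Delta)$. Under $P_{\theta'}$, the free chain preserves the product of Lebesgue measure for $\underline z$ and the Palm law of the shape. The one-step likelihood ratio of $P_\theta$ to $P_{\theta'}$ is $e^{-\Delta(S-T)}$, and $S-T$ is the increment of $V$. Multiplying that product measure by $e^{-\Delta V}$ therefore gives a measure that the free chain preserves under $P_\theta$. Up to a constant factor, this is $m_\theta$ with the $u$-integral extended to all of $\mathbb R$.

Put $Y^u_k=Y^*_k+(u/s)\mathbf1$. For $u\ge0$, let $Z^u$ start at $R+(u/s)\mathbf1$. For $k\le n$ and $f$ of at most linear growth, the invariance just proved gives $m_\theta(Q_\theta^kf-f)=d^k_\theta(f)$, where

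$$d_\theta^k(f)=\int_{\mathbb R}e^{-\Delta u}E\Big[\mathcal M_\theta\mathcal L_\theta\big\{1\{u\ge0\}f(Z^u_k)-1\{Y^u_k\ge0\}f(Y^u_k)\big\}\Big]du .\tag{14}$$

LEMMA 5. *For measurable $f$ with $\|f\|_0<\infty$, the integral (14) is analytic in $|\theta|<c/L$, and $|d^k_\theta(f)|\le CL\|f\|_0$. Also, $d_\theta^k(1)=0$.*

PROOF. If $u>H_n$, the two chains coincide. If $u<-H_n$, both indicators vanish. So the difference in braces is zero unless $|u|\le H_n$.

By (7) and Lemma 2, $Ee^{12H_n/L}\le C$. By (9) and Lemma 3, each term in braces has $L^2$ norm at most $C\|f\|_0e^{|u|/L}$. For the second term, use that $Y^u_k$ is a copy of $R$ translated by at most $(|u|+H_n)/s$. Finally, $\mathcal M_\theta\mathcal L_\theta$ is analytic and bounded in $L^4$, because $(s+n)|\theta|^2\le C$.

Hölder's inequality now bounds the integrand by $C\|f\|_0e^{-|u|/L}$. This proves the bound and the analyticity. The identity $d^k_\theta(1)=0$ holds for stable $\theta$. These form a nonempty open subset of $\mathbb R^2$, so it holds for all $\theta$. $\square$

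PROOF OF THEOREM 3. Define $\mu_\theta=d_\theta^nG_\theta$. It is analytic, with norm at most $CL$. Decrease $c$ so that $|\Delta\mu_\theta(1)|\le\frac12$.

Let $\theta$ be stable, let $f$ be bounded and Lipschitz, and put $\nu=m_\theta+\mu_\theta$. By Proposition 3, $G_\theta(I-Q_\theta^n)f-f$ is constant. Hence

$$\nu((I-Q^n_\theta)f)=-d^n_\theta(f)+d_\theta^n(f)=0 .$$

Iterating, $\nu(f)=\nu(f_j)$, where $f_j=Q_\theta^{jn}f$.

By [16], $f_j\to\pi_\theta(f)$ pointwise. The $f_j$ are uniformly bounded and uniformly Lipschitz, and $\omega\to\infty$ at infinity. Thus $\|f_j-\pi_\theta(f)\|_0\to0$, and then (13) gives $\|f_j\|_1\to0$. Therefore $\nu(f)=\pi_\theta(f)\nu(1)$, where $\nu(1)=1/\Delta+\mu_\theta(1)$. This is the claimed formula.

For nonnegative Lipschitz $f$, apply it to $f\wedge a$, which converges to $f$ in $\mathcal B$ as $a\to\infty$. The general case follows by linearity. $\square$

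**6. Expansions for the waiting time.** Under $m_\theta$, the variable $s\underline z$ has the law $e^{-\Delta u}du$ on $[0,\infty)$.

PROOF OF THEOREM 1. Take $\eta=c/L$ and $\gamma=1/L$. The function $(\mathcal C-1)/\Delta=-\mathcal C\mu_\theta(1)$ is analytic. Theorem 3, applied to $g(z)=\phi(s\underline z)$, gives (3) with $r(\theta,\phi)=\mathcal C(\theta)\mu_\theta(g)$.

For (2), let $g=1\{s\underline z>y\}$. Then

$$Q_\theta g(z)=P_\theta\big(T<s\min(z+Se_1)-y\big).$$

By (A), the distribution function of $T$ under $P_\theta$ is bounded and Lipschitz, analytically in $\theta$. It vanishes on $(-\infty,0]$, and $s\min(z+Se_1)\le V(z)+S$. Hence $Q_\theta g$ is Lipschitz, is analytic as an element of $\mathcal B$, and satisfies $\|Q_\theta g\|\le C_se^{-y/L}$. Also $\|g\|_0\le C_se^{-y/L}$.

Apply Theorem 3 to $Q_\theta g$, using $\pi_\theta Q_\theta=\pi_\theta$ and $m_\theta(Q_\theta g)=m_\theta(g)+d^1_\theta(g)$. This gives (2), with

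$$r(\theta,y)=\mathcal C(\theta)\{d_\theta^1(g)+\mu_\theta(Q_\theta g)\}.\qquad\square$$

PROOF OF THEOREM 2. Now $L=\sigma K\sqrt s$, with $K$ independent of $s$. It remains only to bound $\mu_\theta(g)$ for $g=\phi(s\underline z)$ with $\operatorname{Lip}(\phi)=1$. The Lipschitz constant of $g$ can be as large as $s$, so we average first. Put $\tilde g=s^{-1}\sum_{k<s}Q^k_\theta g$. For stable $\theta$ we have $\pi_\theta(\tilde g)=\pi_\theta(g)$, and so

$$\mu_\theta(g)=\mu_\theta(\tilde g)+s^{-1}\sum_{k<s}d_\theta^k(g).$$

This identity extends to all $\theta$ by analyticity. When $|u|\le H_n$, (4) bounds the expression in braces in (14) by $5H_n$. Thus $|d^k_\theta(g)|\le CL^2$.

Next, assign each customer to the server that was or will be released first. For almost every $z$, the derivative $\partial_j\underline Z_k$ is 0 or 1, and it is 1 only if customer $k+1$ goes to server $j$. Before each of the first $s$ assignments, some server is still unused. So server $j$ is chosen only while its release time is at most $\max z\le z_j+b$.

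It follows that $\sum_{k<s}\partial_j\underline Z_k$ is at most the number of points in $[0,b]$ of a renewal process with step $S$. This number is bounded in $L^2$, so $\tilde g$ has Lipschitz constant at most $C$. Since $E|\tilde g(R)|\le2E[|\mathcal L_\theta|H_n]\le CL$, we obtain $\|\tilde g\|\le CL$. Hence $|\mu_\theta(g)|\le CL^2\le Cs$. $\square$

By (12) and (14), each Taylor coefficient is obtained by solving finitely many Poisson equations for the critical queue. The first coefficient has a simple meaning. Put $\beta_s=\mu_0(1)$. Then

$$\mathcal C(\theta)=1-\beta_s\Delta+O(|\theta|^2),\qquad sE_\theta W=\frac1\Delta-\beta_s+O(|\theta|).$$

For bounded $S$, both remainders hold uniformly in $s$ after multiplication of the $O$-terms by $s$. By (2), as $\theta\to0$ through stable values,

$$\lim\frac{P_\theta(sW\le y)}{\Delta}=y+\beta_s+O(e^{-\gamma y}).$$

Thus $\beta_s$ is the asymptotic intercept of the invariant waiting-time measure of the critical queue. For $s=1$, it is Siegmund's limiting mean overshoot.

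**7. Technical proofs.**

PROOF OF LEMMA 1. Consider the renewal processes of servers $i$ and $j$. Let $a,a'$ be their $l$th points, and let $q$ be the density of $S$. If $|a-a'|\le\varepsilon_0$, with $\varepsilon_0$ small, then the densities

$$q(y-a)q(y'-a')\quad\text{and}\quad q(y'-a)q(y-a')$$

have a common part of mass at least $\frac12$. This follows from the continuity of translation in $L^1$. The common part is symmetric in $(y,y')$.

Build a second pair of processes that copies the first, with one exception. The first time the next points are drawn from this common part, the second pair takes them in the opposite order. From then on it copies the first pair with the labels exchanged. By symmetry, the two pairs have the same law. They also have the same set of points.

The difference of the $l$th points is a centered random walk with a density, so it visits every open interval infinitely often. Covering $[-M,M]$ by finitely many short intervals shows that the index of the exchange is tight, uniformly over $\operatorname{sp}(Y_0)\le M$. So there is a $t$ such that the exchange occurs before position $\underline Y_0+t$ with probability at least $1-\varepsilon/4$.

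Let $U$ be the renewal function of $S$, including the point at 0. The expected number of points of the whole superposition up to $\underline Y_0+t$ is at most $sU(t)$. All of them have been used after $k\ge ms$ steps, except with probability at most $U(t)/m$. When both events occur, the two versions of $Y_k$ differ by the interchange of coordinates $i$ and $j$. $\square$

PROOF OF LEMMA 2. In the unbounded case, $|\Xi|\le C(1+\operatorname{sp})$ and $\operatorname{sp}(Y_i)\le\max(\operatorname{sp}(z),S_1,\dots,S_i)$. This proves the first claim.

In the bounded case, translate so that $\max z=0$. Let $E_j(t)$ be the distance from $t$ to the first point of server $j$ at or after $t$. If $t_i$ is the front after $i$ steps, then

$$\Xi(Y_i)=\sum_jE_j(t_i)-V(p),\qquad t_i\le bi/s .$$

If $t_{k_1}\le b$, all positions after $k_1$ steps are at most $2b$, so $S_1+\dots+S_{k_1}\le3bs$. This has probability at most $e^{-cs}$. Since $|\Xi|\le bs$ always, that event contributes $O(1)$ to $\|\Theta\|_\psi$. It remains to bound $\sum_jE_j(t)-V(p)$ for $b<t\le bk/s$.

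By Wald's identity, $EE_j(t)=e(t-z_j)$, where $e(u)=U(u)-u$. The renewal density is bounded, so $e$ is Lipschitz on $(0,\infty)$. Let $h\le0$ attain $\Phi^\circ(z)$. For $t>b$ and $j\ge2$, stationarity gives $Ee(t-h-R_j)=ER_j$. Comparing $z$ with $R+h\mathbf1$ therefore yields

$$\Big|\sum_jEE_j(t)-V(p)\Big|\le C\big(\Phi^\circ(z)+\sqrt s\big).$$

Now let $F(t)=\sum_j(E_j(t)-EE_j(t))$. Its summands are independent and bounded by $b$. Over an interval of length $\delta\le1$, each has an increment of variance at most $C\delta$. By Bernstein's inequality, $\|F(t)\|_\psi\le C\sqrt s$, and $\|F(t+\delta)-F(t)\|_\psi\le C\sqrt{s\delta}$ for $\delta\ge1/(2s)$.

Dyadic chaining bounds the $\psi$-norm of the maximum of $|F|$, over a grid of mesh about $1/s$ in a unit interval, by

$$C\sum_{l\ge0}(1+l)\sqrt{s2^{-l}}\le C\sqrt s .$$

Points off the grid cost only $O(1)$, because $st+\sum_jE_j(t)$ is nondecreasing and its mean is $Cs$-Lipschitz. Taking the maximum over $O(1+k/s)$ unit intervals proves the first claim.

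For the second claim, use stationarity of the shape to shift the index range by $k_1$. Then apply the first claim conditionally on $R$, noting that $\|D(R)\|_\psi\le C$. $\square$

PROOF OF LEMMA 3. The assertion about $R$ follows from the bounds in Section 3.

Consider first the unbounded case. In absolute time, $s$ consecutive steps advance the smallest coordinate by at least the least of the $s$ service times. Hence

$$\operatorname{sp}(Z_s)\le\max\Big(\operatorname{sp}(z)-\min_{i\le s}S_i,\ \max_{i\le s}S_i\Big).$$

For small $a>0$, this gives $Q^se^{aD}\le qe^{aD}+C$ with $q<1$. Also $Q^ke^{aD}\le Ce^{aD}$ for $k\le s$. Iteration completes this case.

In the bounded case, we first compare with an infinite-server queue. Let $k\ge k_2=\lceil bs\rceil$. For $1\le i\le k_2$, let $a_i$ be the time between the arrivals of customers $k+1-i$ and $k+1$. The sum $\sum_i|a_i-i/s|$ has $L^2$ norm at most $C\sqrt s$. For any initial state,

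$$V(Z_k)\ge\sum_i(S_{k+1-i}-a_i)^+ .$$

With $i/s$ in place of $a_i$, this is a sum of independent bounded variables with mean $V(p)+O(1)$. Therefore $E\ell(Z_k)^-\le C\sqrt s$.

Similarly, because $S$ has a bounded density, $N=\sum_i1\{S_{k+1-i}>a_i\}$ is within $C\sqrt s$ of $s$ in $L^2$. If a server is idle, nobody is waiting. So $Z_k$ has at most $(s-N)^+$ zero coordinates, and each accounts for at most $T_k/s$ of idle time in step $k$. Hence

$$E(J_k-J_{k-1})\le C/\sqrt s .$$

Next, let $F(z)=E_z\Phi^\circ(Y_{ms})$. For almost every $z$ there are no ties, and the labeled map $z\mapsto Y_{ms}$ is locally a translation. Thus $\partial_jF(z)=E_z(\partial_j\Phi^\circ)(Y_{ms})$. By Lemma 1, we can choose $m$ so that $|\partial_iF-\partial_jF|\le\frac14$ for all $i,j$ when $\operatorname{sp}(z)\le b$. Translation invariance gives $\sum_j\partial_jF=0$, so $F$ is $\frac14$-Lipschitz. Since $EF(R)=E\Phi^\circ(R)\le C\sqrt s$,

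$$F(z)\le\tfrac14\Phi^\circ(z)+C\sqrt s .$$

Put $n_1=k_2+ms$. The free chain restarted at $Z_{k_2}$ ends at distance $J_{n_1}-J_{k_2}$ from $Z_{n_1}$. The last two displays and (8) give $E_z\Phi^\circ(Z_{n_1})\le\frac14\Phi(z)+C\sqrt s$. Then (6) and the bound on $E\ell^-$ give

$$E_z\Phi(Z_{n_1})\le\tfrac12\Phi(z)+C\sqrt s .$$

By (5), for small $a>0$,

$$Q^{n_1}e^{aD}\le Ce^{aD/2}\le\tfrac12e^{aD}+C' .$$

By (5) and (8), $Q^ke^{aD}\le Ce^{aD}$ for $k\le n_1$. Iteration finishes the proof. $\square$

PROOF OF PROPOSITION 1. By Donsker's theorem, we may couple so that $\max_{k\le n}|\Sigma_k/L-B_{k/n}|\to0$ in probability. Suppose $D(z)\le M$. By (6), $\ell(z)/L-x(z)\to0$. In view of (4), it is enough to show that

$$J_k=\max_{i\le k}(\ell(z)+\Sigma_i)^-+o_P(L).$$

For $i\le k$, (4) and (6) give

$$J_k\ge J_i\ge-\ell(z)-\Sigma_i-\Phi(Z_i).$$

Lemma 3 gives $\Phi(Z_i)=O_P(\sqrt s)$ for each $i$. Apply this at a fixed number of equally spaced indices, and then refine the grid. The continuity of $B$ yields the lower bound.

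For the upper bound, use $h$ and $Z^*$ from Section 3. By (4) and nonexpansiveness,

$$J_k\le\max_{i\le k}(sh+s\underline Y^*_i)^-+2\big(\Phi(z)+|R-p|\big).$$

Since $|sh-\ell(z)|\le\Phi(z)$, the upper bound follows from (7) and Lemma 2.

Now put $z'=p+(LX(1)/s)\mathbf1$, so that $Ef(z')=\Pi f_*(x(z))$. We have

$$|Z_n-z'|\le2\Phi(Z_n)+|\ell(Z_n)-LX(1)|=o_P(L).$$

The convexity of $\omega$ gives

$$|f(Z_n)-f(z')|\le(\|f\|_0+\|f\|_1)\min\big(1,|Z_n-z'|/L\big)\big(\omega(Z_n)+\omega(z')\big).$$

By (9) and Cauchy–Schwarz, the mean is at most $o(1)(\|f\|_0+\|f\|_1)\omega(z)$.

If $D(z)>M$, then (9) bounds both $|Q^nf(z)|$ and $|\Pi f_*(x(z))|$ by $C(e^{-\kappa M}+o(1))\|f\|_0\omega(z)$. Let $K\to\infty$ and then $M\to\infty$. $\square$

PROOF OF PROPOSITION 2. We choose constants $M$, $M'$, $\delta$ in that order, and then let $K\to\infty$. If $D(z)>M$, (9) and (10) give

$$L\operatorname{lip}Q^nf(z)\le C(e^{-\kappa M}+o(1))\|f\|_1\omega(z).$$

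Fix $M$ so that the coefficient is eventually below $\frac18$.

Now fix $z$ with $D(z)\le M$. Put $k=\lfloor\delta^3n\rfloor$ and $F=Q^kf$. By (10),

$$\operatorname{lip}Q^nf(z)\le E_z\operatorname{lip}F(Z_{n-k}).$$

We first bound $\operatorname{lip}F(v)$ at an arbitrary $v\in\mathcal X$, and then average.

Let $D^\circ=\Phi^\circ/\sqrt s$ in the bounded case, and $D^\circ=\operatorname{sp}$ otherwise. Choose a smooth $\chi_0:\mathbb R\to[0,1]$ that equals 1 on $[\delta,x(z)+M']$, is supported in $[\delta/2,x(z)+M'+1]$, and satisfies $|\chi_0'|\le4/\delta$. Put

$$\chi(y)=1\{D^\circ(y)<M',\ |\Xi(y)|<\delta L/2\}\,\chi_0(\ell(y)/L).$$

Where $\chi\ne0$, we have $\underline y>0$. There, (6) also gives $\omega\le\omega^*:=C(M')e^{x(z)}$. For the chains started at $v$, define

$$\mathcal G=\{\operatorname{sp}(v)<1/\delta,\ \underline Y_i>0\text{ for }1\le i\le k\},$$

$$\mathcal G'=\mathcal G\cap\{D^\circ(Y_k)<M',\ |\Xi(Y_k)|<\delta L/2,\ \delta<\ell(Y_k)/L<x(z)+M'\}.$$

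For fixed inputs, both conditions are open in $v$. On $\mathcal G$ the two chains coincide, and on $\mathcal G'$ we have $\chi(Y_k)=1$.

For almost every $v$, the labeled map $v\mapsto Y_k$ is almost surely a local translation, and Fubini's theorem justifies the chain rule. Consequently,

$$L\big|\partial_jF(v)-E_v[(\chi\,\partial_jf)(Y_k)]\big|\le\|f\|_1\big\{E_v[\omega(Z_k);\mathcal G'^c]+\omega^*P_v(\mathcal G^c)\big\}.$$

By Lemma 1, we may replace $\partial_jf$ by $\bar\partial f=s^{-1}\sum_i\partial_if$. The cost on the right-hand side is $o(1)\omega^*\|f\|_1$ if $\operatorname{sp}(v)<1/\delta$, and at most $2\omega^*\|f\|_1$ otherwise.

Given the service times, $Y_k=y-(t/s)\mathbf1$, where $y$ is fixed and $t=T_1+\dots+T_k$. The indicator in $\chi$ does not depend on $t$, and $\bar\partial f(Y_k)=-\frac d{dt}f(Y_k)$. Since $T$ has a density and finite variance, the law of $t$ is within $o(1)$ in total variation of the normal law with the same mean and variance [20]. Substituting that normal law costs another $o(1)\omega^*\|f\|_1$. Integration by parts then bounds the resulting expectation by

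$$\omega^*\|f\|_0\Big(\frac4{\delta L}+\frac C{\sqrt k}\Big).$$

Altogether,

$$L\operatorname{lip}F(v)\le\|f\|_1\big\{E_v[\omega(Z_k);\mathcal G'^c]+\omega^*\big(3P_v(\mathcal G^c)+o(1)\big)\big\}+C(\delta)\omega^*\|f\|_0.\tag{15}$$

We derived this bound for the partial derivatives at almost every $v$. The right-hand side is upper semicontinuous, so (15) holds at every $v$.

It remains to take $v=Z_{n-k}$ and estimate the probabilities. Let $Y'$ be the free chain restarted at $Z_{n-2k}$. Then $Y_i\ge Y'_{k+i}$. Except with probability $C\delta+o(1)$, all of the following hold:

- $\ell(Z_{n-2k})>3\delta L$, by Proposition 1;
- the walk $\Sigma$ moves by less than $\delta L$ from its value at $n-2k$ during the last $2k$ steps, by Kolmogorov's inequality;
- $|\Xi(Y'_i)|<\delta L$ for $k\le i\le2k$, and $|\Xi(Y_k)|<\delta L/2$, by Lemmas 2 and 3, since $k\ge k_1$ for large $K$;
- $\operatorname{sp}(v)<1/\delta$, by Lemma 3 or because $\operatorname{sp}\le b$.

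On this event, $s\underline Y'_{k+i}=\ell(Y'_{k+i})-\Xi(Y'_{k+i})>0$ for $i\le k$. So $\mathcal G$ occurs, $Y_k=Z_n$, and $\ell(Y_k)>\delta L$. By Lemma 3 and (9), the two conditions involving $M'$ fail with probability at most $Ce^{-cM'}$. Thus

$$P(\mathcal G^c)\le C\delta+o(1),\qquad P(\mathcal G'^c)\le Ce^{-cM'}+C\delta+o(1).$$

Averaging (15), and applying Cauchy–Schwarz and (9), we obtain

$$\frac{L\operatorname{lip}Q^nf(z)}{\omega(z)}\le\Big\{C\big(e^{-cM'}+\delta\big)^{1/2}+C(M')\delta+o(1)\Big\}\|f\|_1+C(M',\delta)\|f\|_0 .$$

Choose $M'$ large, then $\delta$ small, and finally $K$ large. $\square$
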